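# Fluctuations for differences of linear eigenvalue statistics of sample covariance matrices: rough test functions and four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for $\operatorname{Tr}f(\widetilde W)-\operatorname{Tr}f(W)$, where $\widetilde W$ is a sample covariance matrix and $W$ is its minor, for every $f\in H^s$ with $s>1$. The entries may be real or complex, possibly discrete, and need only a finite fourth moment. The ratio of the dimensions may tend to one at any speed. The theorem fails for $s<1$, and it fails without the fourth moment.

## 1. Introduction

Let $\widetilde X$ be an $M\times N$ matrix with i.i.d. centered entries, let $\widetilde W=\widetilde X^*\widetilde X$, and let $W$ be $\widetilde W$ without its first row and column. For $M\asymp N$ the linear statistic $\operatorname{Tr}f(\widetilde W)$ has Gaussian fluctuations of order one [1, 17]. Cipolloni and Erdős [4] showed that
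$$f_N:=\operatorname{Tr}f(\widetilde W)-\operatorname{Tr}f(W)$$
has Gaussian fluctuations of order $N^{-1/2}$. They assume that $f\in H^2$, that all moments are finite, and that $M/N$ equals one or stays away from one.

The Wigner analogue is due to Erdős and Schröder [10]; see also [18]. For the related quantity $g(H)_{11}$, where $g$ plays the role of $f'$, bounded variation of $g$ suffices [11]. Dörnemann and Dette [7] treated general population covariances for analytic $f$ under five moments, and left the case of four moments open.

The limiting variance involves only the fourth moment and a weighted $L^2$ norm of $f'$. We prove the theorem under four moments, for all $f\in H^s$ with $s>1$, and with no gap condition on $M/N$.

Local laws alone do not reach below $H^{3/2}$. If $f'$ oscillates on the scale of the eigenvalue spacing, they bound $f_N$ only by $\|f'\|_{L^2}$, so a square root cancellation among the eigenvalues is needed. Landon and Sosoe [14] obtained such a cancellation by Dyson Brownian motion, for Wigner matrices with smooth entry densities and test functions supported in the bulk. We borrow from [14, 19] the decomposition into scales by the Poisson kernel, and from [14] the removal of the finest scales by a Wegner estimate.

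The proof has two new ingredients. Firstly, we write the derivative of the resolvent trace as a Gaussian divergence plus a small error, using the ratio of two characteristic polynomials. Expectations of such ratios are known to satisfy linear differential equations [3, 6]. Here the equations are used pathwise and quantitatively, down to the scale $N^{-3/2}$. One integration by parts then gives the cancellation, and also a Wegner estimate that, unlike [9], needs no density. Secondly, we pass from one matrix to the difference $f_N$ by showing that the mean effect of adding $l$ columns is almost a polynomial in $l$.

### Notation

An event holds *with overwhelming probability* (w.o.p.) if its probability exceeds $1-N^{-D}$ for every $D$ and all large $N$. We fix a small $\epsilon>0$. We write $A\preceq B$, or $A=O_\preceq(B)$, if $|A|\le N^{C\epsilon}B$ w.o.p., where $C$ is a numerical constant. By a union bound over a fine grid, such bounds hold simultaneously in the spectral parameters. After truncation all random variables are bounded by powers of $N$, so exceptional events contribute $O(N^{-D})$ to expectations; these terms are omitted. Finally, $\|F\|_2:=(\mathbb E|F|^2)^{1/2}$.

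## 2. Main Results

Let $\chi$ be a real or complex random variable with
$$\mathbb E\chi=0,\qquad \mathbb E|\chi|^2=1,\qquad \sigma_2:=\mathbb E\chi^2,\qquad \sigma_4:=\mathbb E|\chi|^4<\infty .$$
The entries of $\widetilde X=[\mathbf x\,|\,X]$ are independent copies of $\chi/\sqrt K$, where $K:=\sqrt{MN}$ and $\mathbf x$ is the first column. Thus $W=X^*X$. We assume only that $\phi:=M/N\to\phi_*\in(0,\infty)$.

Put $\gamma_\pm:=\phi^{1/2}+\phi^{-1/2}\pm2$ and $\gamma_*:=1+\lim\gamma_+$. Parametrize $[\gamma_-,\gamma_+]$ by $x=\phi^{1/2}+\phi^{-1/2}-2\cos\vartheta$, $\vartheta\in[0,\pi]$, and define
$$\Omega_f:=a_\phi f(0)+\frac1{2\pi}\int_0^\pi f(x)\Big(1+\frac{\phi^{1/2}-\phi^{-1/2}}x\Big)d\vartheta,\qquad c_k:=\frac1\pi\int_{\gamma_-}^{\gamma_+}f'(x)\sin k\vartheta\,dx .$$
Here $a_\phi=1,\frac12,0$ for $\phi<1$, $\phi=1$, $\phi>1$ respectively. The $c_k$ are the coefficients of $f'$ in the orthonormal Chebyshev basis of the semicircle law on $[\gamma_-,\gamma_+]$.

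**Theorem 2.1.** *Let $f\in H^s_{\rm loc}(\mathbb R)$ be real valued, with $s>1$. Then $\sqrt N(f_N-\Omega_f)$ converges in distribution to a centered Gaussian of variance*
$$V_f:=(\sigma_4-1)c_1^2+\sum_{k\ge2}\big(1+|\sigma_2|^{2k}\big)c_k^2,$$
*where $V_f$ is evaluated at $\phi_*$ and $\Omega_f$ at $\phi=M/N$.*

The main step is a bound that holds on all of $H^1$.

**Theorem 2.2.** *There are events $\mathcal A_N$ with $\mathbb P(\mathcal A_N)\to1$ such that, for every $\epsilon>0$, all $N\ge N_0(\epsilon)$ and all real $f\in H^1(0,\gamma_*)$,*
$$\mathbb E\,\mathbf 1_{\mathcal A_N}|f_N-\Omega_f|^2\le N^{-1+\epsilon}\|f'\|^2_{L^2(0,\gamma_*)} .$$

**Proposition 2.3.** *(i) For every $s\in(\frac12,1)$ there is a compactly supported $f\in H^s$ such that $\sqrt N(f_N-a_N)$ is not tight for any deterministic $a_N$. (ii) If $\mathbb E|\chi|^4=\infty$, the same holds for $f(x)=x$.*

**Remark 2.4.** Theorem 2.1 covers every $f\in C^{1,\alpha}$ with $\alpha>0$, and the cusps $|x-a|^\alpha$ with $\alpha>\frac12$. The singularity may lie in the bulk, at a soft edge or at the hard edge. In the notation of [4], $V_{f,1}=\sum_{k\ge2}c_k^2$ and $V_{f,2}=c_1^2$.

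**Remark 2.5.** The endpoint $s=1$ of Theorem 2.1 is not settled here. It would follow from Theorem 2.2 with a constant in place of $N^\epsilon$. We also make no claim about convergence of moments, which [4] proves under its stronger hypotheses.

## 3. Preliminaries

**Spectral shift.** Let $A:=XX^*$ and $R(z):=(A-z)^{-1}$. Let $\xi(x)\in\{0,1\}$ be the number of eigenvalues of $A+\mathbf x\mathbf x^*$ above $x$, minus that of $A$. Then
$$f_N=f(0)+\int_0^\infty f'\xi\,dx,\qquad h(z):=1+\langle\mathbf x,R(z)\mathbf x\rangle=\exp\int_0^\infty\frac{\xi(x)\,dx}{x-z}.\tag{3.1}$$
Let $m(z)$ solve $m+m^{-1}=\phi^{1/2}+\phi^{-1/2}-z$ with $|m|<1$, and put
$$h_\phi:=(1-\sqrt\phi\,m)^{-1},\qquad \xi_\phi(x):=\tfrac1\pi\arg h_\phi(x+i0).$$
Since $m=e^{i\vartheta}$ on $[\gamma_-,\gamma_+]$, an integration by parts shows that (3.1) also holds for $\Omega_f,h_\phi,\xi_\phi$. We have $\xi_\phi=\mathbf 1(\phi>1)$ on $(0,\gamma_-)$ and $\xi_\phi=0$ above $\gamma_+$.

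**Truncation.** If $|\sigma_2|=1$, we multiply $\chi$ by a phase to make it real and set $\beta=1$. Otherwise $\beta=2$. We view entries as vectors in $\mathbb R^\beta$, and put $\Sigma:=\beta\operatorname{Cov}\chi$ and $\theta:=\beta/2$.

Choose $\tau\to0$ with $\tau^{-4}\mathbb E|\chi|^4\mathbf 1(|\chi|>\tau\sqrt K)\to0$, and let
$$\mathcal A_N:=\{\max|\widetilde X_{i\mu}|\le\tau,\ \|\widetilde X\|^2\le\gamma_*\}.$$
Under four moments $\|\widetilde X\|^2-\gamma_+\to0$ in probability [2, Chapter 5], so $\mathbb P(\mathcal A_N)\to1$. From now on the entries are conditioned to be at most $\tau$ in modulus. They remain i.i.d., and for $\alpha=(i,\mu)$,
$$|\mathbb EX_\alpha|+\|\operatorname{Cov}X_\alpha-\Sigma/(\beta K)\|+\mathbb E|X_\alpha|^4\le CN^{-2}.\tag{3.2}$$

**Linearization.** We also consider $M\times n$ matrices $X$ with such entries and $|n-N|\le C\sqrt N$. Put $\nu:=M-n$ and
$$\mathcal H:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad G(z):=(\mathcal H-z)^{-1},\quad \ell(z):=\log\det(\mathcal H-z),\quad S:=\operatorname{Tr}G,\quad u:=S+Kz .$$
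The eigenvalues of $\mathcal H$ are $\lambda_j$. The traces $S_1,S_2$ of the two diagonal blocks of $G$ satisfy $S_2-S_1=\nu/z$. With $\zeta_\pm:=|\sqrt M\pm\sqrt n|/\sqrt K$, define
$$U(z):=2K(M+n)-K^2z^2-\frac{\nu^2}{z^2},\qquad u_0(z):=\frac Kz\sqrt{(z^2-\zeta_-^2)(z^2-\zeta_+^2)}\sim Kz\quad(z\to\infty),$$
so that $u_0^2=-U$. Then $S^0:=u_0-Kz$ is the Stieltjes transform of a symmetrized Marchenko–Pastur measure. This measure has an atom $|\nu|$ at zero and a density at most $CN$ on $\pm[\zeta_-,\zeta_+]$. The functions $S^0_{1,2}:=(S^0\mp\nu/z)/2$ satisfy
$$S_1^0(z+S_2^0/K)=-M,\qquad S_2^0(z+S_1^0/K)=-n.\tag{3.3}$$
For $n=N$ we have $\zeta_\pm^2=\gamma_\pm$, $S_1^0S_2^0=-K^2m(z^2)$, and $z+S_1^0/K=zh_\phi(z^2)=:\mathfrak h_\phi(z)$.

We write $\partial^k_\alpha$ for any derivative of order $k$ in the real coordinates of $X_\alpha$. Let $\Gamma:=1+\max|G_{jk}|$ and $g_\alpha:=\Im G_{ii}+\Im G_{\mu\mu}$. Change these coordinates by complex amounts of size $|t|\le c/\Gamma$. The Neumann series and the Ward identity $\|Ge_j\|^2=\Im G_{jj}/\Im z$ show that $\Gamma$ at most doubles, and that
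$$\|G^t-G\|_{\rm tr}\le\frac{C|t|g_\alpha}{\Im z},\qquad|\partial_\alpha^k\ell|\le C\Gamma^k,\qquad|\partial_\alpha^kS|\le\frac{C\Gamma^k}{\Im z}\qquad(k\ge1).\tag{3.4}$$

**Divergence.** For a vector field $V=(V_\alpha)$ with $V_\alpha\in\mathbb C^\beta$, put
$$\mathcal DV:=\sum_\alpha\big(\beta K\,X_\alpha\cdot V_\alpha-\operatorname{div}_\alpha\Sigma V_\alpha\big),\qquad\text{so that}\quad\mathcal D(\Phi V)=\Phi\,\mathcal DV-\nabla\Phi\cdot\Sigma V .$$
Dots denote bilinear products. Let $\mathcal D_0$ be the same operator with $\Sigma=I$. It equals $\mathcal D$ for $\beta=1$, while for $\beta=2$
$$(\mathcal D_0-\mathcal D)\nabla F=2\sum_\alpha\big(\sigma_2\partial^2_{X_\alpha}+\bar\sigma_2\partial^2_{\bar X_\alpha}\big)F.\tag{3.5}$$
Differentiating $\ell$, and using that $G(-w)$ is $G(w)$ with the signs of the diagonal blocks reversed, we get
$$k(z,w):=\nabla\ell(z)\cdot\nabla\ell(w)=\operatorname{Tr}G(z)\big(G(w)+G(-w)\big)=\frac{u(z)-u(w)}{z-w}+\frac{u(z)+u(w)}{z+w}-2K .\tag{3.6}$$
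Likewise $X\cdot\nabla\ell=M+n+zS$ and $-\Delta\ell=4\theta S_1S_2+(1-\theta)k(z,z)$. Hence
$$\mathcal D_0\nabla\ell(z)=\theta(u^2+U)+(1-\theta)k(z,z).\tag{3.7}$$

The next four lemmas are proved in the appendices.

**Lemma 3.1.** *Let $G$ be the resolvent of a deterministic Hermitian matrix of size $O(N)$, with $N^{-1+\epsilon}\le\Im z\le C$ and $\max|G_{jk}|\le C$. Let $Y$ have $l\le\min\{N^{1-\epsilon}\Im z,\sqrt N\}$ columns, with i.i.d. truncated entries in the rows of a set $\mathcal I$ and zeros elsewhere. Then for each $c>0$, w.o.p.,*
$$\Big\|Y^*GY-\frac1K\sum_{j\in\mathcal I}G_{jj}\Big\|+\max_j\big(\|e_j^*GY\|+\|Y^*Ge_j\|\big)\le c .$$

Given a threshold $q$, let $|F|_k$ be the maximum of $|\partial_\alpha^kF|$ over all $\alpha$ and all changes of the single entry $X_\alpha$ by at most $2q$. For a vector field we use $\partial^k_\alpha V_\alpha$.

**Lemma 3.2.** *Let $N^{-1/2+\epsilon}\le q\le1$, and let $V$ be smooth with polynomially bounded $|V|_0,\dots,|V|_3$. Then*
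$$|\mathbb E\,\mathcal DV|\le CN^{-1/2}\sum_\alpha\mathbb E|\partial_\alpha^2V_\alpha|+N^{1+\epsilon}\sum_{k=0}^3q^{k-3}\,\mathbb E|V|_k .$$

Fix a large constant $C_0$. Among the points with $|\Re z|\le C_0$ and $N^{-2}\le\Im z\le C_0$, let $\mathbf D$ consist of those with $|z|\ge\zeta_-/10$, and $\mathbf D'$ of those with $\Im z\ge N^{-\epsilon}$. On $\mathbf D$ we have $|\nu/z|+|u_0|\le CN$. Put
$$Q(z):=1+\frac1{N\operatorname{dist}(z,\operatorname{spec}\mathcal H)} .$$

**Lemma 3.3.** *(a) W.o.p. on $\mathbf D$ we have $\Gamma\le CN^\epsilon Q$. If also $\Im z\ge N^{-1+\epsilon}$, then $\Gamma$, $|G_{jj}|$ and $|z+S_1/K|$ are of order one.*

*(b) On $\mathbf D\cup\mathbf D'$ we have $|u-u_0|\preceq1/\Im z$.*

**Lemma 3.4.** *Let $\beta=2$.*

*(a) There is a numerical constant $C_1$ such that, for $\zeta_-/10\le E\le C_0$ and $v=E+iN^{-1+C_1\epsilon}$, the matrix $\mathsf A:=|\mathcal H-v|^{-1}+|\mathcal H+v|^{-1}$ satisfies $\operatorname{Tr}\mathsf A\mathsf A^T\preceq N$.*

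*(b) For bounded $z,w$ with $|\Im z|,|\Im w|\ge N^{-\epsilon/2}$,*
$$\frac{\operatorname{Tr}R(z)R(w)^T}{Mh_\phi(z)h_\phi(w)}=\frac{m(z)m(w)}{1-|\sigma_2|^2m(z)m(w)}+O_\preceq(N^{-1/2}).$$

## 4. Mean square estimate

In this section we prove Theorem 2.2. We normalize $\|f'\|_{L^2(0,\gamma_*)}=1$. Since $\epsilon$ is arbitrary, it suffices to show $\|\mathbf 1_{\mathcal A_N}\int f'(\xi-\xi_\phi)\|_2\preceq N^{-1/2}$.

### 4.1. Reduction to a dyadic interval

Let $O:=[0,\gamma_*]\setminus[\gamma_-,\gamma_+]$. We first show that
$$\mathbb E\,\mathbf 1_{\mathcal A_N}\int_O|\xi-\xi_\phi|\,dx\preceq N^{-1}.\tag{4.1}$$
The interval $[0,\gamma_-]$ may be ignored if $\gamma_-\le N^{-2}$.

Take $n=N$, and let $[a,b]$ be $[\zeta_+,\sqrt{\gamma_*}]$ or $[-\zeta_-,\zeta_-]$. Among the $\min\{M,N\}$ singular values of $\widetilde X$, the number in $[a,b]$ is at most $C\,\Im\int(S+|\nu|/z)\,dz$, the integral running from $a+iN^{-2}$ to $b+iN^{-2}$. With $S^0$ in place of $S$ this is $O(1)$. Deform the path into two vertical segments joined at height $C_0$. Lemma 3.3(b) then shows that the number is $O_\preceq(1)$.

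Let $B$ be Hermitian and $\Pi:=\mathbf 1(B>0)$, and let hats denote removal of the first row and column. Then
$$\operatorname{Tr}B_+-\operatorname{Tr}\widehat B_+\le\operatorname{Tr}B\Pi-\operatorname{Tr}\widehat B\widehat\Pi=2(B\Pi)_{11}-B_{11}\Pi_{11}\le3\|B\|\Pi_{11}.$$
The left side is $\int_{\gamma_+}^\infty\xi$ for $B=\widetilde W-\gamma_+$, and $\int_0^{\gamma_-}(1-\xi)$ for $B=\gamma_--\widetilde W$; we use the second choice when $M>N$. By exchangeability of the columns, $\mathbb E\mathbf 1_{\mathcal A_N}\Pi_{11}=N^{-1}\mathbb E\mathbf 1_{\mathcal A_N}\operatorname{Tr}\Pi\preceq N^{-1}$. For $M<N$, convexity gives $\int_0^{\gamma_-}\xi\le\langle\mathbf x,\mathbf 1(A<\gamma_-)\mathbf x\rangle$. This projection is independent of $\mathbf x$ and has rank $O_\preceq(1)$ by interlacing. This proves (4.1).

By the Schwarz inequality, $O$ and $[0,N^{-1+6\epsilon}]$ contribute $O_\preceq(N^{-1/2})$. On the rest we substitute $x=E^2$ and $\psi(E)=2Ef'(E^2)$, and split into $O(\log N)$ dyadic intervals. It remains to prove the following.

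**Proposition 4.1.** *Let $\delta\ge N^{-1/2+3\epsilon}$ and $I:=[\delta,2\delta]\cap[\sqrt{\gamma_-},\sqrt{\gamma_+}]\ne\emptyset$. If $\psi$ is real, supported in $I$, and $\int\psi^2\le4\delta$, then*
$$\Big\|\int\psi(E)(\xi-\xi_\phi)(E^2)\,dE\Big\|_2\preceq N^{-1/2}.$$

Put $y_0:=\delta N^{-1/2}$ and $\eta_*:=N^{-3/2+C_*\epsilon}$, where the numerical constant $C_*\ge3$ is chosen in Lemma 4.3. In Sections 4.2 and 4.3,
$$v=E+i\eta,\qquad E\in I,\qquad\eta_*\le\eta\le y_0,\qquad|n-N|\le1+N\eta,$$
$$\omega:=\max\{1,(N\eta)^{-1}\},\qquad q:=N^{-2\epsilon}/\omega,\qquad\varrho(v):=N|v-\zeta_-|^{1/2}|v-\zeta_+|^{1/2}.$$
The edges $\zeta_\pm$ are within $O(\eta+N^{-1})$ of their values at $n=N$, so $\zeta_-\le3\delta$ and Lemma 3.3 applies. We record that
$$Q(v)\le2\omega,\qquad\eta\omega\le CN^{-1/2},\qquad\int|\psi|\le2\delta,\qquad\int\frac{|\psi|}{\varrho(v)}\,dE\le\frac{C\sqrt{\delta(1+|\log\eta|)}}N.\tag{4.2}$$

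### 4.2. A divergence formula for the resolvent

**Lemma 4.2.** *There is a vector field $V_v$ such that $u'(v)=\mathcal DV_v+\mathcal E_v$, where*
$$|\mathcal E_v|\preceq\frac{\sqrt N}{\eta\delta}+N^{3/2}\min\Big\{1,\frac1{\eta\varrho(v)}\Big\}+N\omega^2,\tag{4.3}$$
$$|V_v|_k\preceq Q(v)^{k+1}\ \ (k\le3),\qquad\sum_\alpha|\partial_\alpha^2V_{v,\alpha}|\preceq\frac{N^2Q(v)^3}{1+N\eta},\qquad\Big|\int\psi V_v\,dE\Big|^2\preceq N\int\psi^2Q(v)\,dE.\tag{4.4}$$
*The last norm is Euclidean. The implicit exponents do not depend on $C_*$.*

*Proof.* For $\eta\le\eta'\le2y_0$ and $0<y\le y_0$, set
$$z=E+i(\eta'+y),\qquad w=E+i(\eta'-y),\qquad r=z-w=2iy,\qquad\hat y=\frac{\eta'y}{\eta'+y}.$$
Write $u_z=u(z)$, $u_w=u(w)$, $d=(u_z-u_w)/r$, and
$$Z:=e^{K(z^2-w^2)/2}\,\frac{\det(\mathcal H-w)}{\det(\mathcal H-z)},\qquad\Lambda:=Zd .$$
The point $w$ may cross the real axis, but $Z$ and $\Lambda$ are entire in $w$. We regard $\Lambda$ as a function of $(\eta',y)$, and note that $\Lambda(\eta,0)=u'(v)$.

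*Step 1: two identities.* Since $\nabla Z=Z(\nabla\ell(w)-\nabla\ell(z))$, formulas (3.6) and (3.7) give
$$-\mathcal D_0\nabla Z=Z\big[\theta(u_z^2-u_w^2+u_w')+(2-\theta)u_z'-2d+\mathcal R_0\big],$$
$$\mathcal R_0:=\theta\big(U(z)-U(w)\big)+\theta\frac{u_w}w+(2-\theta)\frac{u_z}z-2\frac{u_z+u_w}{z+w}.$$
Since $\nabla u_z=-\partial_z\nabla\ell(z)$, they also give
$$\nabla u_z\cdot\nabla Z=Z\big[\tfrac12u_z''-\partial_zd+\mathcal R_1\big],\qquad\mathcal R_1:=\partial_z\Big(\frac{u_z}{2z}-\frac{u_z+u_w}{z+w}\Big).$$
On the other hand,
$$\partial_zZ=u_zZ,\quad\partial_wZ=-u_wZ,\quad r\partial_zd=u_z'-d,\quad r\partial_wd=d-u_w',\quad\partial_y=i(\partial_z-\partial_w).$$
These rules yield $2y\partial_y\Lambda=Z[u_z^2-u_w^2+u_z'+u_w'-2d]$ and
$$y^2\partial_y\frac{\partial_z\Lambda}y=Z\Big[\Big(u_z-\frac1r\Big)\Big(\frac{u_z^2-u_w^2+u_w'+3u_z'}2-2d\Big)+\frac{u_z''}2-\frac{u_z'-d}r\Big].$$
Define $b:=1$ and $\mathcal R:=Z\mathcal R_0$ for $\beta=2$. Define $b:=\hat y(u_z-1/r)$ and $\mathcal R:=bZ\mathcal R_0+\hat yZ\mathcal R_1$ for $\beta=1$. Comparing the formulas above, we obtain
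$$\mathcal S:=\mathcal D_0(b\nabla Z)+\mathcal R=\begin{cases}-2y\,\partial_y\Lambda,&\beta=2,\\ -\hat y\,y^2\,\partial_y(y^{-1}\partial_z\Lambda),&\beta=1.\end{cases}\tag{4.5}$$

*Step 2: integration.* For $\beta=2$, (4.5) gives
$$u'(v)=\Lambda(\eta,y_0)+\int_0^{y_0}\mathcal S(\eta,y)\,\frac{dy}{2y}.$$
For $\beta=1$ we use $\frac d{dt}\Lambda(\eta+t,t)=2i\,\partial_z\Lambda(\eta+t,t)$ and integrate (4.5) over $t\le y\le y_0$. This gives
$$u'(v)=\Lambda(\eta+y_0,y_0)-2i\int_0^{y_0}\frac t{y_0}\,\partial_z\Lambda(\eta+t,y_0)\,dt-2i\int_0^{y_0}\!\!\int_0^y\frac{t\,\mathcal S(\eta+t,y)}{\hat y\,y^2}\,dt\,dy .$$
Here $t/\hat y\le2$. In both cases $u'(v)$ is therefore a sum of boundary terms and $\int\mathcal S\,d\mu$. The measure $\mu$ does not depend on $E$ or $X$, and the $y$-marginal of $|\mu|$ is at most $C\,dy/y$. We set $V_v:=\int b\nabla Z\,d\mu$.

*Step 3: bounds on $Z$.* The normal matrix $\mathsf C:=1+rG(z)$ has eigenvalues $\mathsf C_j=(\lambda_j-w)/(\lambda_j-z)$, and $Z=e^{K(z^2-w^2)/2}\det\mathsf C$. We have $|\mathsf C_j|\le e^{-t_j}$ with $t_j:=2\eta'y/|\lambda_j-z|^2\le\frac12$. The prefactor has modulus $e^{-2K\eta'y}$. Hence
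$$|Z|\le\mathsf e:=e^{-2\hat y\Im u_z},\qquad|Z_j|\le2\mathsf e,$$
where $Z_j$ is $Z$ with the factor $\mathsf C_j$ removed. It follows that
$$|\Lambda|=\Big|KZ+\sum_j\frac{Z_j}{(\lambda_j-z)^2}\Big|\le2\,\frac{\Im u_z}{\Im z}\,\mathsf e.\tag{4.6}$$
The differential of $Z$ is $\operatorname{Tr}\mathsf Z\,d\mathcal H$, where $\mathsf Z$ is diagonal in the eigenbasis of $\mathcal H$ with eigenvalues $-rZ_j/(\lambda_j-z)^2$.

Expanding in principal minors in this basis, we get, for any matrix $B$,
$$|\det(\mathsf C+B)-\det\mathsf C|\le e^{-\sum t_j}\big(e^{2\|B\|_{\rm tr}}-1\big).$$
Take $B=r(G^t-G)$. By (3.4) and Cauchy's estimate,
$$|\partial_\alpha^kZ|\le C\,\Gamma^{k-1}g_\alpha\,\frac y{\Im z}\,\mathsf e,\qquad|\partial_\alpha^kb|\le C\Gamma^k\qquad(k\ge1).\tag{4.7}$$

Next, $c\varrho(v)\le|u_0(z)|\le C(\Im u_0(z)+1/\Im z)$. The first inequality is immediate from the formula for $u_0$. The second is trivial for $\Im z<1/N$. For larger $\Im z$, the point $E$ is within $O(\Im z)$ of $[\zeta_-,\zeta_+]$, so
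$$\arg u_0=\tfrac12\arg(z-\zeta_-)+\tfrac12\arg(z-\zeta_+)+o(1)$$
stays away from $0$ and $\pi$. Lemma 3.3(b) and $\hat y\le\Im z$ now give
$$(1+\hat y|u_z|)\,\mathsf e\preceq\mathsf e^{1/2}\preceq\frac1{1+\hat y\varrho(v)}.\tag{4.8}$$
By (3.4), these bounds persist when one entry changes by at most $2q$.

*Step 4: the error.* At $y=y_0$ we have $\hat y\asymp\eta'$. By (4.6), $|\Lambda|\le C/(\eta'y_0)$ there. Since $r\partial_z\Lambda=ru_z\Lambda+u_z'Z-\Lambda$ and $|u_z'|\le\Im u_z/\Im z$, we also have $|\partial_z\Lambda|\preceq1/(\eta'^2y_0)$. The boundary terms are therefore $O_\preceq(1/(\eta y_0))$, which is the first term of (4.3).

To bound $\mathcal R$, use $|z|\asymp|w|\asymp\delta$ and $|U'|\le CN^2/\delta$, and substitute $u_w=u_z-rd$. The terms of order zero in $r$ cancel, leaving
$$|\mathcal R_0|+\hat y|\mathcal R_1|\le\frac{Cy}\delta\Big(N^2+\frac{|u_z|}\delta+|u_z'|+|d|\Big).$$
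Since $|u_z|\preceq N\omega$, the bounds (4.6) and (4.8) give
$$|\mathcal R|\preceq\frac y\delta\Big(\frac{N^2}{1+\min\{\eta,y\}\varrho(v)}+\frac{N\omega}{\eta+y}\Big).$$
Integrate against $dy/y$ on $(0,y_0)$. The first summand gives the second term of (4.3). The second summand gives $N\omega/\delta\le C\sqrt N/(\eta\delta)$.

For $\beta=2$ we must also replace $\mathcal D_0$ by $\mathcal D$. We have $\partial^2_{X_\alpha}Z=-2G_{\mu i}(z)\mathsf Z_{\mu i}$, and similarly for $\bar X_\alpha$. With $\mathsf A$ as in Lemma 3.4, $|G(z)|\preceq\omega\mathsf A$ and $|\mathsf Z|\preceq\omega\mathsf A\,y/\Im z$. The matrix $\mathsf A$ commutes with $\mathcal H$ and is block diagonal. Hence (3.5) is
$$O_\preceq\Big(\omega^2\frac y{\Im z}\operatorname{Tr}\mathsf A\mathsf A^T\Big)=O_\preceq\Big(N\omega^2\frac y{\Im z}\Big),$$
which integrates to the last term of (4.3).

*Step 5: the vector field.* We have $\Gamma(z)\preceq Q(z)\le Q(v)=:Q$. By (4.7) and (4.8),
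$$|\partial_\alpha^k(b\,\partial_\alpha Z)|\preceq Q^kg_\alpha\,\frac y{\Im z}\,\mathsf e^{1/2}.$$
Since $g_\alpha\preceq Q$, this gives the first bound of (4.4).

For the second, use $\sum_\alpha g_\alpha\le CN\Im u_z$ and $y/\Im z=\hat y/\eta'$. For $k=2$ the sum over $\alpha$ is then $O_\preceq(Q^2N\eta^{-1}\min\{1,yNQ\})$, which integrates to $Q^2N/\eta$. We combine this with the bound $N^2Q^3$ that follows from the first estimate.

Finally, the form of $\mathsf Z$ and the Schwarz inequality give
$$\Big|\int\psi\,b\nabla Z\,dE\Big|^2\preceq\sum_j\Big(\int\frac{|\psi|\,y\,dE}{|\lambda_j-z|^2}\Big)^2\le\frac{\pi y^2}{(\Im z)^2}\int\psi^2\,\Im S(z)\,dE .$$
As $\Im S(z)\preceq NQ$, integration against $|\mu|$ gives the last bound of (4.4). ∎

### 4.3. Linear statistics of a single matrix

**Lemma 4.3 (Wegner estimate).** *If $C_*$ is large enough, then $\mathbb EQ(v)\preceq1$.*

*Proof.* Only $\eta<1/N$, hence $|n-N|\le1$, needs an argument. Let
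$$D_*:=\max_{\eta_*\le\eta\le1}\frac1N\mathbb E\,\Im S(E+i\eta).$$
Keeping only the eigenvalue closest to $E$, we see that
$$Q(v)\le C+\frac CN\int_{\eta_*}^1\Im S(E+it)\,\frac{dt}t,\tag{4.9}$$
so $\mathbb EQ(v)\preceq1+D_*$. For $\eta\le1/N$, Lemmas 3.2 and 4.2 and $Q\le2\omega$ give
$$\eta|\mathbb Eu'(v)|\preceq N+\eta\big(N^{3/2}\omega^2+N\omega^3\big)\mathbb EQ(v)\preceq N+\sqrt N\,\omega\,(1+D_*).$$
Integrate in $\eta$ up to $1/N$, where $\Im S\preceq N$. We get $D_*\le N^{C\epsilon}(1+N^{-C_*\epsilon}D_*)$ with $C$ independent of $C_*$. Take $C_*>C$. ∎

Define
$$T_n(\eta):=\eta^2\int\psi(E)\,\Im S'(E+i\eta)\,dE=\int\psi(E)\,\eta^2\partial_\eta^2\Im\ell(E+i\eta)\,dE .$$

**Lemma 4.4.** *We have $\|T_n(\eta)\|_2\preceq\mathfrak e:=\sqrt N\eta\,\omega=\max\{\sqrt N\eta,N^{-1/2}\}$.*

*Proof.* Write $T=T_n(\eta)$. By Lemma 4.2 and (4.2),
$$T=\mathcal DV+O_\preceq(\mathfrak e),\qquad V:=\eta^2\,\Im\int\psi V_v\,dE .$$
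Therefore
$$\mathbb ET^2=\mathbb E\,\mathcal D(TV)+\mathbb E\,\nabla T\cdot\Sigma V+O_\preceq(\mathfrak e\|T\|_2).$$

Put $I_k:=\int|\psi|Q(v)^k\,dE$. Since $\int_{\mathbb R}\Im S\,dE=\pi(M+n)$, (4.9) gives $\int_IQ\,dE\preceq1$. By the Schwarz inequality and Lemma 4.3,
$$\mathbb EI_k^2\le(2\omega)^{2k-2}\,\mathbb E\Big[\int\psi^2Q\,dE\int_IQ\,dE\Big]\preceq\omega^{2k-2}\qquad(k\ge1).$$
By (3.4), Cauchy's estimate in $v$, and (4.4),
$$|T|_j\preceq I_j\ \ (j\ge1),\qquad|T|_0\le|T|+Cq|T|_1,\qquad|V|_k\preceq\eta^2I_{k+1}.$$
As in Step 5 above,
$$|\nabla T|^2\le C\sum_j\Big(\int\frac{|\psi|\,\eta\,dE}{|\lambda_j-v|^2}\Big)^2\le C\int\psi^2\,\Im S(v)\,dE.\tag{4.10}$$
Thus $\mathbb E|\nabla T|^2\preceq N$ and $\mathbb E|V|^2\preceq N\eta^4$, so $|\mathbb E\nabla T\cdot\Sigma V|\preceq N\eta^2\le\mathfrak e^2$.

We now apply Lemma 3.2 to $TV$. Its first term is bounded by a constant times
$$N^{-1/2}\,\mathbb E\Big[|T|\sum_\alpha|\partial_\alpha^2V_\alpha|+N|\nabla T|\,|V|_1+N|T|_2\,|V|\Big]\preceq\frac{N^{3/2}\eta^2\omega^2}{1+N\eta}\|T\|_2+N\eta^2\omega .$$
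Its second term is $O_\preceq(N\eta^2\omega^3\|T\|_2+N\eta^2\omega^2)$. Both are $O_\preceq(\mathfrak e\|T\|_2+\mathfrak e^2)$, because $N\eta\omega\le1+N\eta$ and $\sqrt N\eta\omega^2\le C$. Hence $\|T\|_2^2\preceq\mathfrak e\|T\|_2+\mathfrak e^2$. ∎

### 4.4. Fluctuation term

Let $\mathbb E_1$ denote expectation over $\mathbf x$, and let $\ell_N,\ell_{N-1}$ belong to $\widetilde X$ and $X$.

**Lemma 4.5.** *Let $N^{-1+3\epsilon}\le\eta\le y_0$, $k\in\{0,1,2\}$, and $F:=\int\psi\,\eta^k\partial_\eta^k\Im\ell_N(E+i\eta)\,dE$. Then $\|F-\mathbb E_1F\|_2\le CN^{-1/2}$.*

*Proof.* Here $\Gamma\le C$ w.o.p. The bound (4.10) holds for $F$, so $|\nabla F|^2\le CN$. Also $|\partial_\alpha^2F|\le C$, even after one entry is changed by $\tau$.

Let $F^i$ be $F$ at $\mathbf x_i=0$, and write $\partial_i$ for the gradient in $\mathbf x_i$. Then
$$|F-F^i|\le|\mathbf x_i||(\partial_iF)^i|+C|\mathbf x_i|^2,\qquad|(\partial_iF)^i|\le|\partial_iF|+C|\mathbf x_i|,$$
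and $(\partial_iF)^i$ is independent of $\mathbf x_i$. The Efron–Stein inequality, (3.2) and exchangeability of the columns give
$$\|F-\mathbb E_1F\|_2^2\le\frac CN\sum_i\mathbb E|\partial_iF|^2+\frac CN=\frac C{N^2}\mathbb E|\nabla F|^2+\frac CN\le\frac CN.\qquad∎$$

### 4.5. Leading term: the conditional mean

**Lemma 4.6.** *For $N^{-1+3\epsilon}\le\eta\le y_0$ we have $\|\mathbb E_1T_N(\eta)-T_{N-1}(\eta)\|_2\preceq N^{-1/2}$.*

*Proof.* Let $Y$ consist of $l_*:=\lfloor N^{1-2\epsilon}\eta\rfloor$ new independent columns. Let $\Delta(l)$ be the average of $T([X|Y_{\mathcal L}])-T(X)$ over all sets $\mathcal L$ of $l$ of these columns. Then $\mathbb E[\Delta(1)\,|\,X]=\mathbb E_1T_N-T_{N-1}$. By Lemma 4.4, $\|\Delta(l)\|_2\preceq\sqrt N\eta$ for all $l\le l_*$.

Let $G,S_1$ belong to $X$, pad $Y$ with zeros, and put
$$B(z):=\frac{Y^*GY-S_1/K}{z+S_1/K}.$$
By Lemmas 3.1 and 3.3(a), $\|B(z)\|\le\frac12$ w.o.p. for all $z$ within $\eta/2$ of $I+i\eta$. Let $B_{\mathcal L}$ be the principal submatrix indexed by $\mathcal L$. Adding the columns in $\mathcal L$ changes $\ell(z)$, up to a constant, by
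$$l\log(z+S_1/K)+\operatorname{Tr}\log(1+B_{\mathcal L}).$$
Truncate the series of the last logarithm at degree $p:=\lceil\log^2N\rceil$. By Cauchy's estimate this changes $\Delta(l)$ by $O(l_*2^{-p})$.

A given set of $j$ indices lies in a uniformly chosen $\mathcal L$ with probability $\binom lj/\binom{l_*}j$. So the average of $\operatorname{Tr}B_{\mathcal L}^k$ is a polynomial in $l$ of degree at most $k$. Consequently there is an $L^2(\mathbb P)$-valued polynomial $\mathsf p$ of degree at most $p$, with $\mathsf p(0)=0$, such that $\|\Delta(l)-\mathsf p(l)\|_2\le N^{-D}$ for all integers $0\le l\le l_*$.

Markov's inequality for polynomials, applied to linear functionals of $\mathsf p$, gives
$$\sup_{[0,l_*]}\|\mathsf p'\|_2\le\frac{2p^2}{l_*}\sup_{[0,l_*]}\|\mathsf p\|_2 .$$
Since $p^2\ll l_*$, the last supremum is at most twice the maximum over the integers. Hence $\|\Delta(1)\|_2\preceq\sqrt N\eta/l_*\preceq N^{-1/2}$. ∎

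*Proof of Proposition 4.1.* Put $\mathfrak h(z):=zh(z^2)$. Then $\ell_N-\ell_{N-1}=\log(-\mathfrak h)$ and $\arg\mathfrak h(E+i0)=\pi\xi(E^2)$. Define
$$\Xi(\eta):=\int\psi\,\arg\mathfrak h(E+i\eta)\,dE,$$
and define $\Xi_\phi$ in the same way from $\mathfrak h_\phi$. We must bound $\Xi(0)-\Xi_\phi(0)$. Taylor's formula reads
$$\Xi(0)=\Xi(y_0)-y_0\Xi'(y_0)+\int_0^{y_0}\big(T_N(\eta)-T_{N-1}(\eta)\big)\frac{d\eta}\eta .$$

For $\eta_*\le\eta\le y_0$ we have $\|T_N-T_{N-1}\|_2\preceq N^{-1/2}$. This follows from Lemma 4.4 if $\eta\le N^{-1+3\epsilon}$, and from Lemmas 4.5 and 4.6 otherwise.

For $\eta<\eta_*$ we use
$$\int_0^{\eta_*}\eta\,|\Im(x-i\eta)^{-2}|\,d\eta\le\frac{C\eta_*^2}{x^2+\eta_*^2}.$$
This range thus contributes at most $C\eta_*\int|\psi|\,\Im S(E+i\eta_*)\,dE$ for each of the two matrices. By the Schwarz inequality and Lemma 4.3, its norm is $O_\preceq(N\eta_*)=O_\preceq(N^{-1/2})$.

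In the deterministic counterpart, $u_0'=-U'/(2u_0)$ gives $|(\log\mathfrak h_\phi)'|\le CN/(\delta\varrho)$. By Cauchy's estimate and (4.2),
$$\int_0^{y_0}\eta|\Xi_\phi''|\,d\eta\preceq y_0\delta^{-1/2}\le CN^{-1/2}.$$

It remains to compare the terms at $y_0$. By Lemma 4.5 we may apply $\mathbb E_1$ to them. Let $z$ be within $y_0/2$ of $I+iy_0$. Both $\mathfrak h_\phi$ and $\mathfrak h$ lie in the upper half plane. Both have modulus of order one, by (3.3) and because $-1/\mathfrak h$ is a diagonal resolvent entry. Hence
$$\log\mathfrak h-\log\mathfrak h_\phi=\frac{\mathfrak h-\mathfrak h_\phi}{\mathfrak h_\phi}+O(|\mathfrak h-\mathfrak h_\phi|^2).$$
Now $\mathfrak h=z+\langle\mathbf x,G\mathbf x\rangle$, where $G$ belongs to $X$. By (3.2) this has conditional mean $z+S_1/K+O(N^{-1})$ and conditional variance $O(N^{-2}\|G\|_{\rm HS}^2)$. Removing a column changes $S_1$ by $O(1/y_0)$. Lemma 3.3 therefore gives $|\mathbb E_1\log\mathfrak h-\log\mathfrak h_\phi|\preceq1/(Ny_0)$. By Cauchy's estimate and (4.2), the terms at $y_0$ differ by $O_\preceq(\delta/(Ny_0))=O_\preceq(N^{-1/2})$. ∎

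This completes the proof of Theorem 2.2.

## 5. Computation of the limiting distribution

*Proof of Theorem 2.1.* We may assume that $f$ is supported in $[-1,\gamma_*+1]$. Put $\kappa:=N^{-\epsilon/2}$, and let $g$ be the convolution of $f'$ with the Poisson kernel at height $\kappa$. Then $\|f'-g\|_{L^2}\le C\kappa^{\min\{s-1,1\}}$. Theorem 2.2, applied with a much smaller exponent, shows that $\sqrt N\int(f'-g)(\xi-\xi_\phi)\to0$ in probability. By (3.1) it remains to study
$$\int g(\xi-\xi_\phi)\,dx=\frac1\pi\int f'(x)\,\Im\big(\log h(z)-\log h_\phi(z)\big)\,dx,\qquad z=x+i\kappa .$$
We keep $X$ truncated but restore the original law of $\mathbf x$. This changes probabilities by $o(1)$.

Lemma 3.3(b) on $\mathbf D'$ gives $K^{-1}\operatorname{Tr}R=h_\phi-1+O_\preceq(N^{-1})$, and hence $\mathbb E|h-h_\phi|^2\preceq N^{-1}$. Both $zh$ and $zh_\phi$ have imaginary part at least $\kappa$, so we may linearize the logarithm. Up to an error with first moment $O_\preceq(N^{-1})$, the integral equals
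$$\langle\mathbf x,B\mathbf x\rangle-\frac1K\operatorname{Tr}B,\qquad B:=\frac1\pi\int f'(x)\,\Im\frac{R(z)}{h_\phi(z)}\,dx,\qquad\|B\|\preceq1 .$$

The resolvent identity, Cauchy's estimate and the equation for $m$ give
$$\frac{\operatorname{Tr}R(z)}{Mh_\phi(z)}=m(z)+O_\preceq(N^{-1}),\qquad\frac{\operatorname{Tr}R(z)R(w)}{Mh_\phi(z)h_\phi(w)}=\frac{m(z)m(w)}{1-m(z)m(w)}+O_\preceq(N^{-1}).$$
Since $\Im m^k$ is bounded and harmonic,
$$\tilde c_k:=\frac1\pi\int f'(x)\,\Im m(z)^k\,dx=\frac1\pi\int_{\gamma_-}^{\gamma_+}g(x)\sin k\vartheta\,dx .$$
By Parseval's identity, $(\tilde c_k)$ converges in $\ell^2$ to $(c_k)$ evaluated at $\phi_*$. Expand the geometric series, using Lemma 3.4(b) if $\beta=2$ and $B=B^T$ if $\beta=1$. We find that, in probability,
$$\frac{\operatorname{Tr}B}M\to c_1,\qquad\frac{\operatorname{Tr}B^2}M\to\sum_{k\ge1}c_k^2,\qquad\frac{\operatorname{Tr}BB^T}M\to\sum_{k\ge1}|\sigma_2|^{2k-2}c_k^2.\tag{5.1}$$
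By the rank one perturbation formula, removing a column of $X$ changes $R_{ii}$ by $O_\preceq(N^{-1})$ in $L^2$. The Efron–Stein inequality gives $\operatorname{Var}B_{ii}\preceq N^{-1}$. The rows are exchangeable, so $M^{-1}\sum_i|B_{ii}-c_1|^2\to0$ in probability.

Now condition on $X$. Put $\mathbf y:=\sqrt K\mathbf x$ and $\mathbf t:=B_L\mathbf y$, where $B_L$ is the strictly lower triangular part of $B$. Splitting $B_L$ dyadically into blocks gives $\|B_L\|\le C\|B\|\log M\preceq1$. Up to an error that tends to zero in probability,
$$\sqrt N\Big(\langle\mathbf x,B\mathbf x\rangle-\frac{\operatorname{Tr}B}K\Big)=\frac1{\sqrt M}\sum_{i}\big[c_1(|\mathbf y_i|^2-1)+2\Re\,\bar{\mathbf y}_i\mathbf t_i\big].$$
The summands are martingale differences with conditional variances
$$(\sigma_4-1)c_1^2+2|\mathbf t_i|^2+2\Re(\bar\sigma_2\mathbf t_i^2)+4c_1\Re\big(\mathbf t_i\,\mathbb E|\chi|^2\bar\chi\big).$$
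The average of these over $i$ has variance $O_\preceq(N^{-1})$. Its mean is
$$(\sigma_4-1)c_1^2+\frac1M\sum_{i\ne j}\big(|B_{ij}|^2+|\sigma_2|^2B_{ij}^2\big),$$
which tends to $V_f$ by (5.1). The Lindeberg condition follows from $\sigma_4<\infty$ and $\mathbb E_1|\bar{\mathbf y}_i\mathbf t_i|^4\le C\|B_L\|^4$. The martingale central limit theorem [12, Corollary 3.1] concludes the proof. ∎

*Proof of Proposition 2.3.* (i) Fix a compact interval $J$ in the interior of the limiting bulk. Let $\mathcal X$ be the Banach space of real $H^s$ functions supported in $J$. Put $L_Nf:=\sqrt N(f_N-f_N^\circ)$, where $f_N^\circ$ comes from an independent copy of $\widetilde X$. Since $s>\frac12$, the sets
$$\{f\in\mathcal X:\sup_N\mathbb P(|L_Nf|>k)\le\tfrac1{10}\},\qquad k\in\mathbb N,$$
are closed.

If (i) failed, these sets would cover $\mathcal X$. By Baire's theorem and linearity, there would be a $k$ with $\sup_N\mathbb P(|L_Nf|>2k)\le\frac15$ on a ball around zero. By Theorem 2.1, $V_f$ would be bounded on the smooth functions in that ball. But $V_f\ge\sum_{k\ge2}c_k^2\ge c\|f'\|_{L^2}^2$ for $f$ supported in $J$, and this is unbounded when $s<1$.

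(ii) Here $f_N=\|\mathbf x\|^2$ is $K^{-1}$ times a sum of $M$ independent copies of $|\chi|^2$. Such sums are tight on the scale $\sqrt M$ after centering only if $|\chi|^2$ has finite variance. ∎

## Appendix A. Proofs of Lemmas 3.1–3.3

Separating the large entries is a standard device under four moments; see for example [16]. Lemma 3.3(b) uses the recursive moment method of [13, 15].

*Proof of Lemma 3.1.* Put $\eta:=\Im z$ and $q:=N^{-\epsilon}$. In this proof, $\lesssim$ means an inequality that holds w.o.p. up to a power of $\log N$. We use two known bounds.

First, let $\mathbf y$ have independent centered coordinates bounded by $2q$, with variances $O(1/N)$. For a deterministic vector $a$ and matrix $B$, [8, Lemma 3.8] gives
$$|\langle a,\mathbf y\rangle|\lesssim q\max|a_j|+N^{-1/2}\|a\|,\qquad|\langle\mathbf y,B\mathbf y\rangle-\mathbb E\langle\mathbf y,B\mathbf y\rangle|\lesssim q\max|B_{jk}|+N^{-1}\|B\|_{\rm HS}.$$
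Second, independent vectors $a_k$ of dimension $O(N)$ with $\|a_k\|^2\lesssim\lambda$ satisfy
$$\Big\|\sum a_ka_k^*\Big\|\lesssim\Big\|\sum\mathbb Ea_ka_k^*\Big\|+\lambda,$$
by the matrix Chernoff inequality [20, Theorem 1.1].

Write $Y=Y'+\bar Y+Y''$. Here $Y''$ holds the entries larger than $q$, and $\bar Y$ is the mean of $Y-Y''$. For distinct columns $\mathbf y,\mathbf y'$ of $Y'$, the first bound and the Ward identity give
$$|(G\mathbf y)_j|+|\langle\mathbf y,G\mathbf y'\rangle|+\Big|\langle\mathbf y,G\mathbf y\rangle-\frac1K\sum_{j\in\mathcal I}G_{jj}\Big|\lesssim N^{-\epsilon/2},\qquad\|G\mathbf y\|^2\lesssim\eta^{-1}.$$
The same holds for $G^*$. Apply the second bound, using $l\le N^{1-\epsilon}\eta$. It gives $\|GY'\|^2\lesssim\eta^{-1}$ and $\|e_j^*GY'\|^2\lesssim N^{-\epsilon}$.

Let $\mathcal L,\mathcal L'$ be disjoint sets of columns. Conditionally on a column $\mathbf y$ in $\mathcal L$, the second bound gives $\|\mathbf y^*GY'_{\mathcal L'}\|^2\lesssim N^{-\epsilon}$. Conditionally on $Y'_{\mathcal L'}$, it then gives
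$$\|Y'^*_{\mathcal L}GY'_{\mathcal L'}\|^2\lesssim\frac l{N\eta}+N^{-\epsilon}\lesssim N^{-\epsilon}.$$
By dyadic splitting, the off-diagonal part of $Y'^*GY'$ is a sum of $O(\log N)$ direct sums of such blocks. This proves the lemma for $Y'$.

By (3.2), $\|\bar Y\|\le CN^{-5/4+3\epsilon}$, so the terms containing $\bar Y$ are negligible. Finally, the expected number of nonzero entries of $Y''$ is $O(N^{-1/2+4\epsilon})$. With probability $1-N^{-D}$ there are thus at most $k=k(D)$ of them. The terms containing $Y''$ are then $O(k\tau+k^2\tau^2)=o(1)$. ∎

*Proof of Lemma 3.2.* By (3.2) and Bernstein's inequality, w.o.p. at most $q^{-4}\log^2N$ entries exceed $q$, and their moduli sum to at most $q^{-3}\log^2N$. As $q^{-4}\le Nq^{-2}$, the corresponding summands of $\mathcal DV$ are covered by the terms $k=0,1$.

On the event $|X_\alpha|\le q$, expand $V_\alpha$ around $X_\alpha=0$ to second order, and $\operatorname{div}_\alpha\Sigma V_\alpha$ to first order. Then take the expectation over $X_\alpha$. By (3.2), the coefficients of $V_\alpha$, $\partial_\alpha V_\alpha$ and $\partial^2_\alpha V_\alpha$ at $X_\alpha=0$ are $O(N^{-1}q^{-3})$, $O(N^{-1}q^{-2})$ and $O(N^{-1/2})$. The remainder is $O(N^{-1})\sup_{|X_\alpha|\le q}|\partial_\alpha^3V_\alpha|$.

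These four random quantities do not depend on $X_\alpha$, and $\mathbb P(|X_\alpha|\le q)\ge\frac12$. Hence their expectations are at most $2\mathbb E|V|_k$ for $k=0,1,2,3$ respectively. For the second derivative we use instead the mean value theorem, which gives the bound $2\mathbb E|\partial_\alpha^2V_\alpha|+CN^{-1/2}\mathbb E|V|_3$. Summing over $\alpha$ proves the claim. ∎

*Proof of Lemma 3.3.* (a) Let $\Im z\ge N^{-1+\epsilon}$, and suppose that $\Gamma+\max|G_{jj}|^{-1}\le2C_2$ for a constant $C_2$. Then the resolvents of the minors,
$$G^{(j)}_{kl}=G_{kl}-G_{kj}G_{jl}/G_{jj},$$
have bounded entries. Schur's formula and Lemma 3.1 with $l=1$ show that, outside an event of probability $N^{-D}$, all off-diagonal entries of $G$ are $o(1)$ and
$$G_{ii}(z+S_2/K)=-1+o(1),\qquad G_{\mu\mu}(z+S_1/K)=-1+o(1).$$
Sum the first relation over $i$ and use $S_2-S_1=\nu/z=O(N)$. This gives a quadratic equation for $S_1/K$ whose coefficients are bounded independently of $C_2$. Hence $S_1/K$, $S_2/K$ and $1/G_{jj}$ are bounded independently of $C_2$. So are $G_{ii}=(1+o(1))S_1/M$ and $G_{\mu\mu}=(1+o(1))S_2/n$.

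For large $C_2$, the assumed bound therefore improves to $C_2$. At $\Im z=C_0$ it holds by $\|G^{(j)}\|\le1$, Schur's formula and Lemma 3.1. By continuity it holds along vertical lines.

For smaller $\Im z$, put $z_1:=\Re z+iN^{-1+\epsilon}$. Then $\|G(z)e_j\|\le CN^\epsilon Q(z)\|G(z_1)e_j\|$. The resolvent identity and the Ward identity at $z_1$ give $\Gamma(z)\le CN^\epsilon Q(z)$.

(b) Write $\eta=\Im z$. For $\eta<N^{-1+\epsilon}$ the claim follows from (a). Otherwise $\Gamma\le CN^\epsilon$, and we take $q=N^{-2\epsilon}$. Put
$$P:=u^2+U,\qquad\Psi:=N+|u|/\eta+\eta^{-2}.$$
By (3.4), $|\ell|_k\preceq1$ and $|P|_k\preceq\Psi$ for $k\ge1$. Since $\Im S\le|u|$, the Ward identity gives $|\nabla\ell|\le C\Psi^{1/2}$ and $|\nabla P|\le C\Psi^{3/2}$. Every term of $\partial_\alpha^3\ell$ contains $G_{i\mu}$ or $G_{\mu i}$, so
$$\sum_\alpha\big(|\partial_\alpha\ell|+|\partial^3_\alpha\ell|\big)\preceq N\Psi^{1/2}.$$
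By (3.5) and (3.7), $\mathcal D\nabla\ell=\theta P+O(\Psi)$. Apply Lemma 3.2 to $P^{p-1}\bar P^p\nabla\ell$. With the bounds just listed and $N\le\Psi$, it gives
$$\mathbb E|P|^{2p}\le C_p\sum_{j=1}^{2p}\mathbb E\,(N^{C\epsilon}\Psi)^j|P|^{2p-j}.$$
Now $|u|\le|u_0|+|P|^{1/2}$ and $|u_0|\ge\Im u_0\ge K\eta$. Young's and Markov's inequalities give
$$|u-u_0||u+u_0|=|P|\preceq|u_0|/\eta+\eta^{-2}.$$
So $u$ is within $N^{C\epsilon}/\eta$ of $u_0$ or of $-u_0$.

At $\eta=C_0$ it is close to $u_0$, because $\Im u>0$. The function $\eta|u_0|$ is increasing in $\eta$, by the formula for $u_0$. As $\eta$ decreases, continuity keeps $u$ near $u_0$ while $\eta|u_0|>2N^{C\epsilon}$. Below that point the two alternatives agree up to $O_\preceq(1/\eta)$. ∎

## Appendix B. Proof of Lemma 3.4

We adapt the self-improving overlap estimate of [5]. Put $J:=G(z)G(w)^T$, and let $J_1,J_2$ be the traces of its diagonal blocks. Define
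$$F_1:=S_1(w)+\Big(z+\frac{S_2(z)}K\Big)J_1+\sigma_2\frac{S_1(w)}KJ_2 .$$
Define $F_2$ by exchanging the indices $1,2$ and conjugating $\sigma_2$. With $\mathsf V_\alpha:=(1,\sqrt{-1})\,J_{\mu i}$, the identity $\mathcal HG=1+zG$ and differentiation give
$$\frac{\mathcal D\mathsf V}{2K}=F_1+\frac1K\sum_{i,\mu}\big(G_{i\mu}(w)+\sigma_2G_{\mu i}(z)\big)J_{\mu i}.\tag{B.1}$$
A similar formula holds for $F_2$.

Taking imaginary parts in (3.3) and multiplying the two relations gives $|S_1^0S_2^0|\le K\sqrt{Mn}$. Consider the definitions of $F_1,F_2$ as a linear system for $J_1,J_2$. With $S^0$ in place of $S$, its determinant has modulus at least $(1-|\sigma_2|^2)\sqrt{Mn}/K$. By Lemma 3.3(b), the determinant is bounded below for $S$ as well, in both cases below.

(a) Let $\eta:=\Im v$ and $\Theta:=\operatorname{Tr}\mathsf A\mathsf A^T$. Let $z,w$ range over the points $\pm E\pm it$ with $\eta\le t\le1$. We have
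$$\mathsf A\le C+C\int_\eta^1\Im\big(G(E+it)+G(-E+it)\big)\frac{dt}t .$$
Hence $\mathsf A_{jj}\preceq1$, and
$$\Theta\preceq N+\max_{z,w}|\operatorname{Tr}J|\preceq N+\max_{z,w}(|F_1|+|F_2|).\tag{B.2}$$

Each resolvent equals $\mathsf A^{1/2}B\mathsf A^{1/2}$ for some contraction $B$, and $\mathsf A$ is block diagonal. Consider a product of resolvents, transposed resolvents and block projections. Call a junction between consecutive resolvents a *switch* if exactly one of them is transposed. A switch produces a factor of Hilbert–Schmidt norm $\Theta^{1/2}$. Any other junction produces a factor of norm at most $2/\eta$. This gives two bounds:

- A trace with $2k\ge2$ switches and $j$ other junctions is $O(\Theta^k\eta^{-j})$.
- An entry of an alternating product with $k$ switches is $O_\preceq(\Theta^{k/2})$.

Suppose that $\Theta\le\Pi$ w.o.p., for a deterministic $\Pi\ge N$, and take $q=N^{-1/8}$. Differentiating in an entry, or expanding in its perturbation, preserves the total number of switches. So $|\mathsf V|_k\preceq\Pi^{1/2}$ for $k\ge0$ and $|F_1|_k\preceq\Pi$ for $k\ge1$. The last term of (B.1) is $O(\Pi/(N\eta))$.

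We also have
$$K^{-1}\big(|\nabla F_1\cdot\Sigma\mathsf V|+|\nabla\bar F_1\cdot\Sigma\mathsf V|\big)\preceq\frac{\Pi^2}{N\eta}.$$
Indeed, the derivatives of $J_1,J_2$ produce traces of five resolvents with four switches. Those of $S_1,S_2$ produce traces of four resolvents with two switches, which contribute less.

Apply Lemma 3.2 to $K^{-1}F_1^{p-1}\bar F_1^p\mathsf V$. Up to factors $N^{C\epsilon}$, its two terms are bounded by the expectations of
$$\sum_{j\le2}\sqrt{N\Pi}\,\Pi^j|F_1|^{2p-1-j}\qquad\text{and}\qquad\sum_{j\le3}(q\Pi)^{j+1}\big(|F_1|+N^{C\epsilon}q\Pi\big)^{2p-1-j},$$
where we used $q^{-4}\le\Pi^{1/2}$. The same applies to $F_2$. Young's and Markov's inequalities and (B.2) give
$$\Theta\preceq N+\Pi\Big((N\eta)^{-1/2}+N^{-1/8}+(N/\Pi)^{1/6}\Big).$$
If $C_1$ is large, this improves $\Pi$ by a factor $N^{-\epsilon}$ as long as $\Pi\ge N^{1+C\epsilon}$. Starting from $\Pi=N^3$, finitely many steps prove (a).

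(b) Take $n=N-1$, and let $z,w$ lie in $\mathbf D'$ or its complex conjugate. All resolvents now have norm at most $N^\epsilon$. Thus $|\mathsf V|_k\preceq1$, $|F_1|_k\preceq1$ for $k\ge1$, and all traces are $O_\preceq(N)$. The same application of Lemma 3.2, with $q=N^{-2\epsilon}$, gives $|F_1|+|F_2|\preceq\sqrt N$.

Solve the linear system, using (3.3) and Lemma 3.3(b), with $S^0$ taken at $n=N$:
$$\big(1-|\sigma_2|^2m(z^2)m(w^2)\big)J_1=\frac{S_1^0(z)S_1^0(w)}M+K\sigma_2m(z^2)m(w^2)+O_\preceq(\sqrt N).$$
The part of $J_1$ that is odd in $w$ equals $zw\operatorname{Tr}R(z^2)R(w^2)^T$. Also $S_1^0(z)=Mz\,m(z^2)h_\phi(z^2)$. Taking odd parts proves (b). ∎
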